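\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{clm}{Claim}
\newtheorem{mainthm}{Theorem}
\newtheorem*{LinkageThm}{Linkage Theorem}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\In}{\operatorname{in}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ini}{\operatorname{Ini}}
\newcommand{\Ter}{\operatorname{Ter}}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Tcal}{\mathcal T}

\begin{document}
\title{Large edge-flames in infinite digraphs}
\author{Claude}
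\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
A rooted digraph is a flame if the ingoing edges of each vertex can be reached from the root by edge-disjoint paths. Lov\'asz proved in 1973 that every finite rooted digraph contains a flame with the same local edge-connectivities from the root. The structural form of this theorem, in which the flame must contain an Erd\H os--Menger path system for each vertex, has been open even for countable digraphs.

We prove it for all countable digraphs, and more generally whenever all local edge-connectivities from the root are less than $\aleph_\omega$. The main step identifies an obstruction to linkability whose paths pass through each vertex only a few times.
\end{abstract}

\section{Introduction}

Lov\'asz \cite{Lov73} showed that a finite digraph with a root has a spanning subdigraph in which every vertex keeps its local edge-connectivity from the root and has exactly that many ingoing edges. For infinite digraphs one asks for a structural version, in the spirit of the infinite Menger theorem of Aharoni and Berger \cite{AB09}. The variant for internally vertex-disjoint paths was proved by Jo\'o \cite{Joo19} for countable digraphs, strengthened by Erde, Gollin and Jo\'o \cite{EGJ}, and extended to size $\aleph_1$ by Gut and Jo\'o \cite{GJ}. This paper is about the original setting of edge-disjoint paths.

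Let $D$ be a digraph with a root $r$. A spanning subdigraph $L$ is a \emph{flame} if, for every vertex $v\neq r$, the edges of $L$ entering $v$ are the last edges of a system of edge-disjoint $r$--$v$ paths in $L$. It is \emph{large} if, for every $v\ne r$, it contains a system of edge-disjoint $r$--$v$ paths from each of which one edge can be chosen so that the chosen edges meet every $r$--$v$ path of $D$.

Erde, Gollin and Jo\'o \cite[Question 1.6]{EGJ} asked whether every countable rooted digraph contains a large flame, and the question is repeated in \cite{GJ}. The best result so far is due to Jo\'o and Tao \cite{JT}, who showed that in an acyclic digraph without backward-infinite paths every flame extends to a large flame. They conjecture that the same holds in every rooted digraph \cite[Conjecture 3.1]{JT}.

The proof for vertex-disjoint paths treats the vertices one at a time and fixes a path system for each. Such a system uses at most one ingoing edge of any other vertex, so only finitely many have been fixed at a vertex when its turn comes. Edge-disjoint paths can pass through a vertex infinitely often, and two such systems may already make incompatible demands there.

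Our way around this follows the work of Afzali, Law and M\"uller \cite{ALM} on infinite gammoids. They combine an Aharoni--Berger separator with Pym's linkage theorem \cite{Pym69}, and they obtain a restricted obstruction and an exchange property by looking inside the \emph{proof} of Pym's theorem. We use the same method to isolate a different obstruction. Say that a set $Y\supseteq X$ of non-root vertices \emph{drains} into $X$ if the edges entering $Y$ are the first edges of edge-disjoint paths to $X$. It does so \emph{$\theta$-thinly} if these paths can be chosen to enter each vertex outside $X$ fewer than $\theta$ times.

\begin{thmone}
Let $\theta$ be an infinite regular cardinal and $X$ a set of non-root vertices of a rooted digraph. If no proper superset of $X$ drains $\theta$-thinly into $X$, then every set of at most $\theta$ edges entering $X$ is linkable from the root.
\end{thmone}

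So it suffices to fix thin path systems, and the paths from the root can be found at the very end. This answers the question of Erde, Gollin and Jo\'o.

\begin{thmtwo}
Every countable rooted digraph contains a large flame.
\end{thmtwo}

Using Theorem 1 for uncountable $\theta$ as well, we obtain the following. It applies in particular to every digraph with fewer than $\aleph_\omega$ edges, and to digraphs of any size whose local connectivities are countable.

\begin{thmthree}
Let $D$ be a rooted digraph in which every local edge-connectivity from the root is less than $\aleph_\omega$. Then $D$ contains a large flame. Moreover, every flame in $D$ with finite in-degrees extends to a large flame.
\end{thmthree}

We do not settle the conjecture of Jo\'o and Tao in full: larger connectivities, and the extension of arbitrary flames, remain open. A second conjecture of theirs, \cite[Conjecture 3.2]{JT}, turns out to be false (Example~\ref{exm:JT}).

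\bigskip
Section~\ref{sec:prelim} contains definitions and the basic properties of draining sets. In Section~\ref{sec:thin} we prove the linkage theorem with an additional count and deduce Theorem 1. Theorems 2 and 3 are proved in Section~\ref{sec:flames}. The only result used without proof is the Aharoni--Berger theorem.

\section{Preliminaries}\label{sec:prelim}

Digraphs may have parallel edges but no loops, and are \emph{countable} if they have countably many vertices and edges. The vertex set is $V$, and the root $r$ has no ingoing edges. We identify spanning subdigraphs with their edge sets. An edge $xw$ has \emph{tail} $x$ and \emph{head} $w$. We write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$, and often $v$ for $\{v\}$. The set of edges of $L$ entering $X$ is $\In_L(X)$. The \emph{local connectivity} $\lambda_L(x)$ is the least size of a set of edges meeting all $r$--$x$ paths in $L$; it is also the greatest size of a set of edge-disjoint $r$--$x$ paths. Throughout, $\theta$ is an infinite regular cardinal.

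A \emph{trail} is a finite directed walk with at least one edge and no repeated edge. A \emph{linkage} is a set $\Pcal$ of edge-disjoint trails. We write $E(\Pcal)$ for its edge set, and $\Ini(\Pcal)$ and $\Ter(\Pcal)$ for its sets of first and last \emph{edges}. It is a linkage \emph{from} $R$ if all its trails start in $R$, and \emph{into} $X$ if each trail meets $X$ exactly once, at its end.

\begin{defi}
A set $G\subseteq\In_L(X)$ is \emph{linkable from $R$} in $L$ if $G=\Ter(\Pcal)$ for a linkage $\Pcal$ in $L$ from $R$ into $X$. For $R=\{r\}$ we just say \emph{linkable}.
\end{defi}

Shortening trails to paths shows that $L$ is a flame if and only if $\In_L(v)$ is linkable in $L$ for each $v\neq r$. We call $L$ a \emph{quasi-flame} if all finite subsets of these sets are linkable in $L$.

\begin{defi}
Let $X\subseteq Y\subseteq V-r$. A \emph{drain} of $Y$ into $X$ in $L$ is a linkage $\Pcal$ in $L$ into $X$ with $\Ini(\Pcal)=\In_L(Y)$. It is \emph{$\theta$-thin} if every vertex outside $X$ is the head of fewer than $\theta$ of its edges.
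\end{defi}

A trail of a drain cannot re-enter $Y$, so after its first edge it stays in $Y$. A drain $\Pcal$ in $L$ remains a drain in every $L'$ with $E(\Pcal)\subseteq L'\subseteq L$.

\begin{exm}
Take vertices $r,b,v$ and $s_i$ $(i\in\mathbb N)$, the edges $rs_i$, $s_iv$, $s_ib$, and countably infinitely many parallel edges $bv$. This is a quasi-flame but not a flame. The set $V-r$ has an $\aleph_0$-thin drain into $v$, formed by the paths $rs_iv$. It also has a drain through $b$, which is not $\aleph_0$-thin.
\end{exm}

Sets draining into a single vertex are the bubbles of \cite{Joo19}, called $v$-linked sets in \cite{JT}. Apart from thinness, the next two lemmas are modelled on arguments in those papers.

\begin{lem}\label{lem:drain}
The following hold in any rooted digraph, both for draining and for draining $\theta$-thinly.
\begin{enumerate}
\item[(i)] If $Y$ drains into $X$ and $X\subseteq X'\subseteq V-r$, then $Y\cup X'$ drains into $X'$.
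\item[(ii)] If $Z$ drains into $Y$ and $Y$ drains into $X$, then $Z$ drains into $X$.
\item[(iii)] The union of all sets that drain into $X$ drains into $X$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), consider an edge entering $Y\cup X'$. If its head is in $X'$, use it as a one-edge trail. Otherwise it enters $Y$, and we follow its trail until it first meets $X'$. For (ii), continue each trail of the first drain along the trail of the second that begins with its last edge. Thinness is preserved in both cases.

For (iii), enumerate the sets as $Y_\xi$, with drains $\Pcal_\xi$, and let $Y$ be their union. The \emph{rank} of $x\in Y\setminus X$ is the least $\xi$ with $x\in Y_\xi$. Call an edge \emph{good} if its head has some rank $\xi$ and the edge lies on $\Pcal_\xi$. Its \emph{successor} is the next edge on that trail.

Every edge entering $Y$ is good or has its head in $X$. The same holds for the successor of a good edge: if its head has a smaller rank $\eta$, then it enters $Y_\eta$ and so lies on $\Pcal_\eta$. Distinct good edges have distinct successors, and no successor enters $Y$. Hence following successors from the edges entering $Y$ gives edge-disjoint trails. They reach $X$, because the rank never increases and a stretch of constant rank follows a single finite trail. All their edges with a given head outside $X$ come from one $\Pcal_\xi$, so thinness is preserved.
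\end{proof}

Let $\cl_L(X)$ be the largest set that drains into $X$ in $L$, and $\cl^\theta_L(X)$ the largest that does so $\theta$-thinly. By Lemma~\ref{lem:drain}, both operators are monotone and idempotent in $X$.

\begin{lem}\label{lem:lift}
Let $L\subseteq L'$ and $S\subseteq X\subseteq V-r$. Suppose that $x\in\cl^\theta_L(S+w)$ for every edge $xw\in L'\setminus L$. Then no edge of $L'\setminus L$ enters $\cl^\theta_L(X)$. Hence every drain of this set in $L$ is a drain in $L'$, and $\cl^\theta_L(X)\subseteq\cl^\theta_{L'}(X)$. The same holds with $\cl$ in place of $\cl^\theta$.
\end{lem}

\begin{proof}
If $w\in\cl^\theta_L(X)$, then $\cl^\theta_L(S+w)\subseteq\cl^\theta_L(X)$.
\end{proof}

The theorem of Aharoni and Berger \cite[Theorem 1.6]{AB09} states that for any vertex sets $A,B$ of a digraph there are disjoint $A$--$B$ paths and a set, consisting of one vertex from each of them, that meets every $A$--$B$ path. We use it in the following form.

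\begin{lem}\label{lem:AB}
Let $R\ni r$ and $X$ be disjoint vertex sets of a rooted digraph $L$. There is a set $Y$, disjoint from $R$, that drains into $X$ and for which $\In_L(Y)$ is linkable from $R$.
\end{lem}

\begin{proof}
Apply the theorem to the line digraph on the edges with tail outside $X$. We obtain a linkage $\Pcal$ from $R$ into $X$ and a set $C$, consisting of one edge from each trail of $\Pcal$, that meets every trail from $R$ into $X$. Let $Y$ be the set of vertices not reachable from $R$ in $L\setminus C$. Then $X\subseteq Y$ and $\In_L(Y)\subseteq C$. Every trail of $\Pcal$ enters $Y$, and can do so only through its edge in $C$. So $\In_L(Y)=C$, and the initial and terminal segments of $\Pcal$ at $C$ are the required linkages.
\end{proof}

\section{Linkability and thin drains}\label{sec:thin}

The goal of this section is Theorem 1. We need slightly more from Pym's theorem than its usual statement provides, so we begin with its proof.

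\subsection{The linkage theorem with a count}

The first assertion below is Pym's theorem \cite{Pym69} for edge-disjoint trails; see also \cite{DT06}. We prove it by the process of \cite[Section 2.2]{ALM}, run in the opposite direction. This is a form of the deferred acceptance algorithm \cite{GS62}, a connection made by Fleiner \cite{Fle03}. The second assertion extends the count behind the exchange lemma in \cite[Section 2.3]{ALM}, which treats $k=1$. A related count appears in \cite[Section 3]{JJ}.

\begin{LinkageThm}
Let $\Pcal$ and $\Qcal$ be linkages. There is a linkage $\Rcal$ with $\Ini(\Pcal)\subseteq\Ini(\Rcal)$ and $\Ter(\Qcal)\subseteq\Ter(\Rcal)$, each of whose trails either lies in $\Pcal\cup\Qcal$, or follows a trail of $\Pcal$ up to some edge and a trail of $\Qcal$ from that edge on.

Moreover, call a trail of $\Pcal$ \emph{spare} if its last edge is not in $\Ter(\Qcal)$. If $k:=|\Ter(\Qcal)\setminus\Ter(\Pcal)|$ is finite, then $\Rcal$ can be chosen to contain all but at most $k$ of the spare trails.
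\end{LinkageThm}

\begin{proof}
Put a token on the last edge of each $Q\in\Qcal$. At any time, an edge is \emph{live} if it lies on some $P\in\Pcal$ and no token lies on an earlier edge of $P$. In each of $\omega$ rounds, every token that is neither on a live edge nor on the first edge of its trail $Q$ moves back one edge along $Q$.

The earliest token on a trail of $\Pcal$ does not move, so an edge that is not live never becomes live. Each token moves finitely often. In the limit position, each token is on a live edge or on the first edge of its trail. Let $\Rcal$ consist of
\begin{itemize}
\item each $P\in\Pcal$ that carries no token;
\item for each other $P\in\Pcal$, its segment up to its earliest token, followed by the rest of that token's trail;
\item each $Q\in\Qcal$ whose token is not on a live edge.
\end{itemize}
The parts taken from $\Pcal$ consist of live edges. The remaining parts lie on distinct trails of $\Qcal$ and contain no live edge, since a token only leaves edges that are not live. So $\Rcal$ is a linkage, and it has the required first and last edges.

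Now let $k$ be finite. Let $u$ be the number of tokens not on live edges, and $t$ the number of spare trails carrying a token. If only the tokens on $\Ter(\Pcal)$ are present, then $u=t=0$, and every non-spare trail carries a token, as it will from then on. Putting down one more token raises $u+t$ by exactly one: it lands on an edge that is not live, or supersedes the earliest token of a trail, or lands on a spare trail without tokens. Lifting a token from an edge that is not live lowers $u+t$ by one. Hence $u+t=k$ after every round, and at most $k$ spare trails ever carry a token.
\end{proof}

\begin{cor}\label{cor:cover}
Let $\Pcal$ be a drain of $Y$ into $v$, and $\Qcal$ a linkage from $V\setminus Y$ into $v$. Then $Y$ has a drain $\Rcal$ into $v$ with $\Ter(\Qcal)\subseteq\Ter(\Rcal)$ and $E(\Rcal)\subseteq E(\Pcal)\cup E(\Qcal)$.
\end{cor}

\begin{proof}
Replace each trail of $\Qcal$ by its terminal segment from its last edge entering $Y$, and apply the Linkage Theorem.
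\end{proof}

\subsection{Thin drains as the obstruction}

A first attempt at Theorem 1 is to link the given edges one at a time along augmenting paths. But a trail may then be rerouted infinitely often and turn into a backward-infinite path. We therefore begin by linking all the edges from a set of auxiliary sources. The Linkage Theorem shows that these sources are well supplied from the root, and its count lets us deliver the supply while keeping the trails already built.

For countable families of sets, Podewski and Steffens \cite{PS76} showed that critical subfamilies are the only obstruction to an injective choice function, and \cite{EGJ} develops incompressible systems of vertex-disjoint paths. Thin drains play a comparable role here.

\begin{mainthm}\label{thm:thin}
Let $L$ be a rooted digraph and $X\subseteq V-r$ with $\cl^\theta_L(X)=X$. Then every $G\subseteq\In_L(X)$ with $|G|\le\theta$ is linkable in $L$.
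\end{mainthm}

\begin{proof}
Contract $X$ to a vertex $v$. Delete the edges leaving $v$ and the edges entering $v$ that are not in $G$. The hypothesis is preserved, because deleted edges entering $v$ can be added to a drain as one-edge trails. So we may assume that $X=\{v\}$, that $G=\In_L(v)$, and that no edge leaves $v$.

Call a vertex $w\notin\{r,v\}$ \emph{poor} in a subdigraph of $L$ if, in that subdigraph, some set has a drain into $\{v,w\}$ in which every vertex other than $v$, including $w$, is the head of fewer than $\theta$ edges.

We first delete edges at poor vertices. At step $\xi<\theta$ we examine a new vertex $w_\xi\notin\{r,v\}$, or do nothing. Let $L_\xi$ consist of the edges not deleted before this step.
\begin{itemize}
\item If $w_\xi$ is poor in $L_\xi$, choose a set $Y_\xi$ and a drain $\Pcal_\xi$ witnessing this. Delete all edges with head $w_\xi$ that lie on none of the drains $\Pcal_\eta$ with $\eta\le\xi$, and put $w_\xi$ into a set $U$. As $\theta$ is regular, $w_\xi$ retains fewer than $\theta$ ingoing edges.
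\item Otherwise put $w_\xi$ into a set $B$.
\end{itemize}
We arrange to examine every vertex other than $r$ that is the tail of an edge in $G$, or of an edge retained at a vertex of $U$. At most $\theta$ vertices become due at the start and at each step, so standard bookkeeping achieves this.

Let $L^*$ be the resulting digraph and $R:=V\setminus(U+v)$. Call a linkage in $L^*$ \emph{local} if its trails start in $R$, end at $v$, and have all their inner vertices in $U$. Its trails then start in $B+r$. Any linkage from $R$ into $v$ becomes local if we pass to the terminal segments from the last visits to $R$.

\begin{clm}
No vertex of $B$ is poor in $L^*$, and there is a local linkage $\Qcal$ with $\Ter(\Qcal)=G$.
\end{clm}

\begin{proof}
No edge of any $\Pcal_\xi$ is ever deleted, so $Y_\xi\subseteq\cl^\theta_{L^*}(\{v,w_\xi\})$. The edges deleted at $w_\xi$ have their tails in $Y_\xi$, since those entering $Y_\xi$ lie on $\Pcal_\xi$. Hence Lemma~\ref{lem:lift} applies to $L^*\subseteq L_\xi$ with $S=\{v\}$, for every $\xi$.

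Suppose that a set $Y$ witnesses that $w_\xi\in B$ is poor in $L^*$. Follow a $\theta$-thin drain of $\cl^\theta_{L^*}(Y)$ into $Y$ by the witnessing drain of $Y$. By Lemma~\ref{lem:lift} the result is a drain in $L_\xi$, and it shows that $w_\xi$ is poor there, a contradiction.

The same lemma gives $\cl^\theta_{L^*}(v)=\{v\}$. By Lemma~\ref{lem:AB}, some $Y\subseteq U+v$ drains into $v$ in $L^*$ and has $\In_{L^*}(Y)$ linkable from $R$. The drain is $\theta$-thin, because the vertices of $U$ have in-degree less than $\theta$. So $Y=\{v\}$, and $G$ is linkable from $R$.
\end{proof}

From now on we work in $L^*$. Say that $x\in R$ is \emph{fed} by $A'\subseteq R$ if there is a linkage consisting of a local linkage $\Qcal_x$ with $\Ter(\Qcal_x)=G$ and a set $\Tcal_x$ of $\theta$ trails from $A'$ to $x$. Let $A_0:=\{r\}$, obtain $A_{\alpha+1}$ by adding to $A_\alpha$ all vertices that it feeds, and take unions at limits. The sequence stabilises at a set $A$, which contains every vertex that it feeds. The \emph{rank} of $x\in A$ is the least $\alpha$ with $x\in A_\alpha$. For each $x\in A-r$ fix $\Qcal_x$ and $\Tcal_x$ so that the trails of $\Tcal_x$ start at vertices of smaller rank.

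\begin{clm}
$B\subseteq A$.
\end{clm}

\begin{proof}
Suppose that $b\in B\setminus A$. By Lemma~\ref{lem:AB} there are a set $Y$ disjoint from $A$, a drain $\Pcal$ of $Y$ into $\{v,b\}$, and a linkage $\Scal$ from $A$ into $Y$ with $\Ter(\Scal)=\In_{L^*}(Y)$. Obtain $\Qcal'$ from $\Qcal$ by replacing each trail that enters $Y$ by its terminal segment from its last edge entering $Y$. Apply the Linkage Theorem to $\Pcal$ and $\Qcal'$ to get $\Rcal$.

All edges of $\Rcal$ have their heads in $Y$. No edge of $\Qcal'$ has head $b$, so the trails of $\Rcal$ that begin with an edge entering $Y$ form a drain of $Y$ into $\{v,b\}$. The other trails of $\Rcal$ belong to $\Qcal$ and so start in $R$. Since $b$ is not poor, some vertex $x\ne v$ is the head of at least $\theta$ edges of this drain, and so lies on at least $\theta$ of its trails. Then $x\in Y$ and $x\notin U$, so $x\in R\setminus A$.

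Extend the trails of the drain backwards along $\Scal$. This turns $\Rcal$ into a linkage from $R$ whose last edges include $G$, and in which $\theta$ trails start in $A$ and visit $x$. Take the initial segments of these trails up to their first visits to $x$. Take also the terminal segments of all trails ending at $v$ from their last visits to $R$. As $x\in R$, these segments are edge-disjoint. So $A$ feeds $x$, a contradiction.
\end{proof}

It remains to find a local linkage with last edges $G$, and to extend each of its trails backwards by repeatedly prefixing a trail of $\Tcal_x$ whenever it starts at some $x\ne r$. All the trails used must be edge-disjoint. By Claim 2 the starting vertices lie in $A$, and their ranks decrease, so each extension reaches $r$ after finitely many steps.

\medskip
\emph{Case 1: $\theta=\aleph_0$.} Call a finite edge set $K$ \emph{safe} if there is a local linkage $\Qcal_K$ that avoids $K$ and has $\Ter(\Qcal_K)=G\setminus K$. The empty set is safe.

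Let $K$ be safe and $x\in A-r$. We show that some $T\in\Tcal_x$ avoids $K$ and has $K\cup E(T)$ safe. Let $\Pcal$ consist of the trails of $\Qcal_x\cup\Tcal_x$ that avoid $K$. Then $\Ter(\Qcal_K)\setminus\Ter(\Pcal)$ is finite, and $\Pcal$ contains infinitely many trails of $\Tcal_x$, all of them spare. By the Linkage Theorem there is a linkage from $R$ that avoids $K$, has $G\setminus K$ among its last edges, and contains some $T\in\Tcal_x$. The terminal segments of its trails to $v$ show that $K\cup E(T)$ is safe.

Now treat the edges $g\in G$ in order type at most $\omega$, starting with $K=\emptyset$. Add to $K$ the edges of the trail of $\Qcal_K$ that ends with $g$; this keeps $K$ safe. Extend that trail backwards to $r$ by the previous paragraph, adding each new trail to $K$. The resulting trails link $G$.

\medskip
\emph{Case 2: $\theta>\aleph_0$.} In $\theta$ steps we select edge-disjoint trails inside a growing edge set $K$, which gains countably many edges at each step. So $|K|<\theta$ at every step. We maintain that each trail of $\Qcal$ lies in $K$ or avoids it, and that each edge of $G\cap K$ is the last edge of a selected local trail. There are two kinds of step.

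In the first kind, we select a trail of $\Qcal$ that avoids $K$ and add its edges to $K$.

In the second kind, we are given $x\in A-r$. Form a graph on $\Qcal\cup\Qcal_x\cup\Tcal_x$ in which trails are adjacent if they share an edge. It is locally finite, so its components are countable, and $\theta$ of them contain a trail of $\Tcal_x$. Distinct components have disjoint edge sets, so one of these avoids $K$. Add all its edges to $K$, and select its trails from $\Qcal_x$ and one of its trails from $\Tcal_x$.

By bookkeeping we ensure that every trail of $\Qcal$ eventually lies in $K$, and that every selected trail starting at some $x\ne r$ is given its own selected trail from $\Tcal_x$. Concatenating these trails links $G$.
\end{proof}

The bound on $|G|$ cannot be dropped. Join $r$ to $b$ by $\theta$ parallel edges, and $b$ to $v$ by more than $\theta$. Then $\cl^\theta(v)=\{v\}$, but $\In(v)$ is not linkable.

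\section{Large flames}\label{sec:flames}

As in \cite{Joo19}, we pass to a maximal quasi-flame, and then fix some edges and delete others. The following example shows that care is needed in deciding which edges to fix, even if the fixed edges at each vertex are linkable.

\begin{exm}\label{exm:JT}
Take vertices $r$, $v$, and $s_i,t_i,t_i'$ for $i\in\mathbb N$, with all edges $rs_i$, $s_it_j$, $t_jt_j'$, $t_j'v$ and $s_iv$. For each infinite $A\subseteq\mathbb N$ add a vertex $u_A$ receiving edges from $v$, from every $t_j'$, and from every $s_i$ with $i\notin A$. Let $I$ consist of the edges $t_j'v$ and all edges entering the vertices $u_A$. The edges of $I$ at any one vertex are linkable: for $u_A$, use one $s_i$ with $i\in A$ to reach $v$, and the others to reach the $t_j$.

Suppose that a flame $L$ contains $I$. Fix a linkage for $\In_L(v)$, and let $A$ be the set of those $i$ for which $s_i$ lies on a trail ending with an edge $t_j'v$. Then $A$ is infinite, and $s_iv\notin L$ for $i\in A$. In a linkage for $\In_L(u_A)$, all edges $t_jt_j'$ and all $rs_i$ with $i\notin A$ are needed for trails that avoid $v$. So no trail can reach $vu_A$, a contradiction.

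This digraph is acyclic and has no backward-infinite path. It therefore refutes \cite[Conjecture 3.2]{JT}, which asserts that in such a digraph every edge set that is linkable at each vertex is contained in a flame.
\end{exm}

\subsection{Quasi-flames}

For $v\notin X$, let $e_L(X,v)$ be the number of edges of $L$ from $X$ to $v$.

\begin{lem}\label{lem:cut}
Let $v\ne r$. All finite subsets of $\In_L(v)$ are linkable in $L$ if and only if $e_L(X,v)\le|\In_{L-v}(X)|$ for every $X\subseteq V\setminus\{r,v\}$ with $\In_{L-v}(X)$ finite.
\end{lem}

\begin{proof}
Necessity is clear. For sufficiency, let $G\subseteq\In_L(v)$ be finite and delete the other edges entering $v$. Lemma~\ref{lem:AB} gives a set $Y$ that drains into $v$ and whose entering edges are linkable. There are at most $|G|$ of these edges, and by the condition for $X=Y-v$ there are at least $|G|$. So the drain uses all of $G$, and $G$ is linkable.
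\end{proof}

For the rest of the paper, fix a rooted digraph $D$ and a flame $F_0\subseteq D$ with finite in-degrees, possibly empty. By Zorn's lemma there is a maximal quasi-flame $D_0$ with $F_0\subseteq D_0\subseteq D$. The next lemma combines the largeness criterion of \cite{JT} with an edge version of \cite[Lemma 2.1]{Joo19}.

\begin{lem}\label{lem:large}
Let $L\subseteq D_0$. If $x\in\cl_L(w)$ for every edge $xw\in D_0\setminus L$, then $L$ is large in $D$.
\end{lem}

\begin{proof}
Let $v\ne r$ and $Z:=\cl_L(v)$. By Lemma~\ref{lem:AB} and the maximality of $Z$, the set $\In_L(Z)$ is linkable in $L$. Continue a linkage for it along a drain of $Z$ into $v$, and shorten the trails to paths. This gives edge-disjoint $r$--$v$ paths in $L$ such that $\In_L(Z)$ consists of one edge from each. So it suffices to show that $\In_D(Z)=\In_L(Z)$. Lemma~\ref{lem:lift} gives $\In_{D_0}(Z)=\In_L(Z)$.

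Suppose that an edge $xw\in D\setminus D_0$ enters $Z$. By the maximality of $D_0$, adding this edge violates the condition of Lemma~\ref{lem:cut} at $w$. So there is a set $X\subseteq V\setminus\{r,w\}$ with $x\in X$ and
\[ e_{D_0}(X,w)=|\In_{D_0-w}(X)|<\aleph_0. \]
A linkage in $D_0$ for the edges from $X$ to $w$ must use the edges of $\In_{D_0-w}(X)$, one on each trail. Hence $X+w$ drains into $w$ in $D_0$. By Lemma~\ref{lem:drain}(i), $X\cup Z$ drains into $Z$ in $D_0$.

Let $E_1$ be the finite set of edges of $D_0$ that enter $X\cup Z$ and have their heads outside $Z$. The trails of the drain that begin with them end with a set $E_2$ of $|E_1|$ edges from $X\setminus Z$ to $Z$. As $E_2\subseteq\In_L(Z)$, it is linkable in $L$. Each trail of such a linkage contains an edge of $E_1$, so each contains exactly one and all of $E_1$ is used. Their terminal segments, together with one-edge trails, drain $X\cup Z$ into $Z$ in $L$. Thus $x\in Z$, a contradiction.
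\end{proof}

\subsection{Fixing and deleting edges}

We require that a deletion stays justified whichever unfixed edges are later deleted at other vertices.

\begin{defi}
A \emph{state} is a pair $(L,F)$ with $F\subseteq L\subseteq D_0$ such that the following holds for every $w\ne r$ and every $L'$ with $F\cup\In_L(w)\subseteq L'\subseteq L$:
\begin{equation}\label{eq:state}
\text{the tails of all edges in $\In_{D_0}(w)\setminus L$ lie in $\cl_{L'}(w)$.}\tag{$*$}
\end{equation}
The edges of $F$ are \emph{fixed}. A pair $(L^*,F^*)$ is \emph{later} than $(L,F)$ if $F\subseteq F^*\subseteq L^*\subseteq L$.
\end{defi}

The pair $(D_0,F_0)$ is a state, and fixing more edges of $L$ turns a state into a state. By Lemma~\ref{lem:large}, the digraph $L$ of any state is large. In particular $\lambda_L=\lambda_D$, and we write $\lambda$ for this function.

\begin{lem}\label{lem:update}
\begin{enumerate}
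\item[(i)] Let $(L^*,F^*)$ be later than a state $(L,F)$. Suppose that, for every $w\neq r$ and every $L'$ with $F^*\cup\In_{L^*}(w)\subseteq L'\subseteq L^*$, the tails of the edges in $\In_L(w)\setminus L^*$ lie in $\cl_{L'}(w)$. Then $(L^*,F^*)$ is a state.
\item[(ii)] Consider a well-ordered sequence of ever later states in which each vertex loses ingoing edges only finitely often. Its \emph{limit}, formed by intersecting the digraphs and uniting the fixed sets, is a state.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Given $w$ and $L'$, let $Z:=\cl_{L'}(w)$ and $L'':=L'\cup\In_L(w)$. The edges of $L''\setminus L'$ have both ends in $Z$, so they play no role in drains into $Z$. Hence $\cl_{L''}(w)\subseteq\cl_{L''}(Z)=\cl_{L'}(Z)=Z$. Now apply \eqref{eq:state} for $(L,F)$ to $L''$.

(ii) For a given $w$, apply \eqref{eq:state} to a state of the sequence after which $w$ loses no more edges.
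\end{proof}

Let $(L,F)$ be a state, and let $\Pcal$ be a drain in $L$ of some set $Y$ into $v$ with $\In_F(v)\subseteq\Ter(\Pcal)$. The \emph{move at $v$ along $\Pcal$} deletes $\In_L(v)\setminus\Ter(\Pcal)$ and fixes $E(\Pcal)\setminus\Ter(\Pcal)$. The deleted edges have their tails in $Y$, so by Lemma~\ref{lem:update}(i) the result is a state.

To make a move we need to know that the fixed edges at $v$ are linkable. Deletions elsewhere could harm this by forcing trails through $v$. The next lemma bounds the harm.

\begin{lem}\label{lem:harm}
Let $(L,F)$ be a state, $v\ne r$, and $X\subseteq V\setminus\{r,v\}$. There is a set $X'$ with $X\subseteq X'\subseteq V\setminus\{r,v\}$ and
\[ |\In_{D_0-v}(X')|\le|\In_{L-v}(X)|+e_F(X'\setminus X,v). \]
\end{lem}

\begin{proof}
Obtain $L'$ from $L$ by deleting the unfixed edges entering $v$, and let $X':=\cl_{L'}(X+v)-v$. For $w\in X'$ we have $\cl_{L'}(w)\subseteq X'+v$, and \eqref{eq:state} applies to $w$ and $L'$. So every edge of $\In_{D_0-v}(X')$ lies in $L'$. It therefore begins a trail of a drain of $X'+v$ into $X+v$ in $L'$. That trail ends with an edge of $\In_{L-v}(X)$ or with a fixed edge from $X'\setminus X$ to $v$.
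\end{proof}

For $x\notin\{r,v\}$ put $\ell_v(x):=\lambda_{D_0-v}(x)$. Call $v$ \emph{$\theta$-ready} in a state $(L,F)$ if $|\In_F(v)|<\theta$ and, in case $\theta>\aleph_0$, there is a linkage $\Qcal_v$ into $v$ such that
\begin{itemize}
\item $\Ter(\Qcal_v)=\In_L(v)$, and all other edges of $\Qcal_v$ are fixed;
\item each trail of $\Qcal_v$ starts at $r$ or at a vertex $x$ with $\ell_v(x)\ge\theta$.
\end{itemize}
A $\theta$-ready vertex remains so in later states, as long as fewer than $\theta$ of its ingoing edges are fixed.

\begin{lem}\label{lem:ready}
If $v$ is $\theta$-ready in $(L,F)$, then every set of fewer than $\theta$ edges of $\In_L(v)$ is linkable in $L$.
\end{lem}

\begin{proof}
Let $\theta=\aleph_0$, and suppose that $X$ violates the condition of Lemma~\ref{lem:cut} in $L$. Take $X'$ from Lemma~\ref{lem:harm}. As $m:=e_F(X'\setminus X,v)$ is finite,
\[ |\In_{D_0-v}(X')|\le|\In_{L-v}(X)|+m<e_L(X,v)+m\le e_{D_0}(X',v). \]
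This contradicts Lemma~\ref{lem:cut} for $D_0$.

For $\theta>\aleph_0$, Lemma~\ref{lem:harm} shows that $\ell_v(x)\ge\theta$ implies $\lambda_{L-v}(x)\ge\theta$. So any fewer than $\theta$ trails of $\Qcal_v$ can be extended backwards to $r$ in $L-v$, one after another, avoiding the edges already used.
\end{proof}

We can now carry out a round of thin moves. The sets $U_v$ in the statement are only needed for uncountable digraphs.

\begin{lem}\label{lem:round}
Let $W$ be a well-ordered set of vertices that are $\theta$-ready in a state $(L,F)$. For $v\in W$, let $v\in U_v\subseteq V-r$. Suppose that
\begin{enumerate}
\item[(a)] $U_w\subseteq U_v$ whenever $w\in W\cap U_v$;
\item[(b)] each $w\in W$ lies in $U_v$ for fewer than $\theta$ vertices $v<w$.
\end{enumerate}
Then we can make one move at each $v\in W$, along a $\theta$-thin drain of a subset of $U_v$, and reach a state $(L^*,F^*)$ with the following property. For every $v\in W$, each set of at most $\theta$ edges of $\In_{L^*}(v)$ is linkable from $V\setminus U_v$ in $L^*$.
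\end{lem}

\begin{proof}
For $K\subseteq D_0$, obtain the rooted digraph $K^v$ by contracting $V\setminus U_v$ to the root and discarding the edges with head in that set. The drains in $K^v$ are the drains in $K$ of subsets of $U_v$.

Treat the vertices of $W$ in order, taking limits at limit steps. Let $(L_v,F_v)$ be the state when $v$ is reached. By (b) and the regularity of $\theta$, the vertex $v$ is still $\theta$-ready. So $\In_{F_v}(v)$ is linkable in $L_v$, by a linkage with fewer than $\theta$ edges. Let $Y_v$ be the largest set that drains $\theta$-thinly into $v$ in $(L_v)^v$. By Corollary~\ref{cor:cover} it has a $\theta$-thin drain $\Pcal_v$ with $\In_{F_v}(v)\subseteq\Ter(\Pcal_v)$. Make the move along $\Pcal_v$.

In the final digraph $L^*$ every $\Pcal_v$ survives, and $\In_{L^*}(v)=\Ter(\Pcal_v)$. Fix $v\in W$. An edge of $(L_v)^v\setminus(L^*)^v$ has a head $w\in W\cap U_v$ and its tail in $Y_w$. By (a), $\Pcal_w$ is a $\theta$-thin drain in $(L^*)^v$. So Lemma~\ref{lem:lift} applies with $S=\emptyset$, and shows that $Y_v$ is the largest set draining $\theta$-thinly into $v$ in $(L^*)^v$ as well. Thus $Y_v$ satisfies the hypothesis of Theorem~\ref{thm:thin} in $(L^*)^v$. Any set of at most $\theta$ edges entering $Y_v$ is therefore linkable from $V\setminus U_v$, and we continue along $\Pcal_v$.
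\end{proof}

\begin{mainthm}\label{thm:countable}
Every countable rooted digraph contains a large flame.
\end{mainthm}

\begin{proof}
Every vertex other than $r$ is $\aleph_0$-ready in $(D_0,F_0)$. Apply Lemma~\ref{lem:round} with $\theta=\aleph_0$, with $W=V-r$ ordered in type at most $\omega$, and with $U_v=V-r$ for all $v$. The resulting digraph $L^*$ is a flame, and it is large by Lemma~\ref{lem:large}.
\end{proof}

\subsection{Uncountable digraphs}

Two further difficulties arise for uncountable digraphs. A vertex may have too many ingoing edges for Theorem~\ref{thm:thin} to link them all, and vertices of uncountable connectivity first have to be made ready.

The following lemma deals with the first difficulty. Its set $B$ is akin to the popular vertices of \cite{AB09}. Parallel edges count as distinct, internally disjoint paths.

\begin{lem}\label{lem:prune}
Let $\mu$ be an infinite cardinal, and let $v\ne r$ satisfy $\lambda_L(v)\le\mu$. Then there are sets $B\subseteq Y\subseteq V-r$ with $v\in Y\setminus B$ and $|B|\le\mu$ such that, in $L$,
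\begin{enumerate}
\item[(i)] every edge entering $Y$ has its head in $B+v$, and at most $\mu$ of them have head $v$;
\item[(ii)] for each $b\in B$ there are more than $\mu$ internally disjoint $b$--$v$ paths with all inner vertices in $Y\setminus B$;
\item[(iii)] $\lambda_L(x)\le\mu$ for all $x\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $a\ne v$ fix a maximal family $\Scal_a$ of internally disjoint $a$--$v$ paths. Let $N$ be the least set that contains $r$, and contains all inner vertices of the paths in $\Scal_a$ whenever $a\in N$ and $|\Scal_a|\le\mu$. Then $|N|\le\mu$ and $v\notin N$. Let $B:=\{a\in N:|\Scal_a|>\mu\}$, let $Y_0$ be the set of vertices that reach $v$ in $L-N$, and put $Y:=B\cup Y_0$. For $b\in B$, all but at most $\mu$ paths of $\Scal_b$ have no inner vertex in $N$. This gives (ii).

If an edge $ax$ enters $Y$ and $x\in Y_0$, then $a\in N\setminus B$, and $ax$ begins an $a$--$v$ path with no inner vertex in $N$. By maximality this path belongs to $\Scal_a$, so it has no inner vertex at all. Thus $x=v$ and the edge is a member of $\Scal_a$. This gives (i).

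Let $C$ be a set of at most $\mu$ edges separating $v$ from $r$. By (ii) it separates every $b\in B$ from $r$; in particular $r\notin Y$. By (i) it then separates all of $Y$ from $r$.
\end{proof}

Assume from now on that $\lambda(v)<\aleph_\omega$ for all $v\ne r$. Let $V_n:=\{v\ne r:\lambda(v)\le\aleph_n\}$, and let the \emph{level} of $v$ be the least $n$ with $v\in V_n$. A vertex $v$ of level $n$ is \emph{finished} in a state $(L,F)$ if $\In_L(v)$ has at most $\aleph_n$ edges and is linkable from $V\setminus V_n$ using only fixed edges. It then stays finished in all later states.

Call a state \emph{$n$-good} if all vertices of level less than $n$ are finished, and all vertices of level at least $n$ are $\aleph_n$-ready. The state $(D_0,F_0)$ is $0$-good. The next two lemmas lead from an $n$-good state to an $(n+1)$-good one. In both, $\mu:=\aleph_n$.

\begin{lem}\label{lem:finish}
From an $n$-good state we can reach a later state in which all vertices of $V_n$ are finished and all vertices of level greater than $n$ are still $\mu$-ready. Only vertices of level $n$ lose ingoing edges, each at most twice.
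\end{lem}

\begin{proof}
We proceed by transfinite recursion, maintaining a set $M\subseteq V_n$ of finished vertices. Initially $M$ consists of the vertices of level less than $n$. No edge with head outside $M$ will have been fixed or deleted during the recursion, so all vertices outside $M+r$ remain $\mu$-ready. At limit steps we take limits.

Let $(L,F)$ be the current state and let $u\in V_n\setminus M$. For each $v\in V_n\setminus M$ take sets $B_v\subseteq Y_v$ from Lemma~\ref{lem:prune}; note that $Y_v\subseteq V_n$. We construct a set $U\subseteq V_n$ with $u\in U$ and $|U|\le\mu$, together with a family of \emph{chosen} paths. An edge of $L$ with head $v\in U$ is called \emph{protected} if it is fixed, or lies on a chosen path, or $v\notin M$ and the edge enters $Y_v$. We require the following.
\begin{itemize}
\item For each $v\in U\setminus M$ and $b\in B_v$, we choose $\mu$ of the $b$--$v$ paths given by Lemma~\ref{lem:prune}(ii), and all their vertices lie in $U$.
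\item No vertex is an inner vertex of two chosen paths.
\item The tail of every protected edge lies in $U$ or outside $V_n$.
\end{itemize}
This can be arranged by bookkeeping in $\mu$ steps. Indeed, each vertex put into $U$ creates at most $\mu$ tasks, and each path is chosen from more than $\mu$ internally disjoint candidates.

Delete all unprotected edges with head in $U$, and fix all edges of the chosen paths except their last edges. Vertices of $M$ lose nothing, as all their ingoing edges are fixed. Every vertex of $U$ now has in-degree at most $\mu$.

To see that we have a state, let $v\in U\setminus M$ and let $L'$ be as in Lemma~\ref{lem:update}(i). The edges just deleted at $v$ have their tails in $Y_v$. Each edge of $L'$ entering $Y_v$ has head $v$, or is one of at most $\mu$ edges with some head $b\in B_v$. In the second case continue it along its own chosen $b$--$v$ path. The paths chosen for $v$ are edge-disjoint and lie in $L'$, so $Y_v$ drains into $v$ in $L'$, as required.

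Each vertex has gained at most one fixed ingoing edge, so those in $U\setminus M$ are still $\mu$-ready. Apply Lemma~\ref{lem:round} with $\theta=\mu$, with $W=U\setminus M$ ordered in type at most $\mu$, and with $U_v=U$ for all $v$. Afterwards the whole set of ingoing edges of each $v\in W$ is linkable from $V\setminus U$. Pass to the terminal segments from the last visits to $V\setminus U$. These start at tails of protected edges, and hence outside $V_n$. Fix all their edges. Now every vertex of $U$ is finished, and we replace $M$ by $M\cup U$.
\end{proof}

For vertices of higher connectivity we use the fact that each of them is cut off from most of its supply by only finitely many other vertices.

\begin{lem}\label{lem:prepare}
From the state given by Lemma~\ref{lem:finish} we can reach an $(n+1)$-good state by making two moves at each vertex of level greater than $n$ and fixing further edges.
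\end{lem}

\begin{proof}
Let $W$ be the set of vertices of level greater than $n$. For $v\in W$ put
\[ U_v:=\{v\}\cup\{x\notin\{r,v\}:\ell_v(x)\le\mu\}. \]
Let $w\in W$, and fix $\mu^+$ edge-disjoint $r$--$w$ paths in $D_0$. If $w\in U_v-v$, then all but at most $\mu$ of them pass through $v$. As the paths are finite, this can happen for only finitely many $v$.

For such a $v$, the initial segments of these paths show that $v\notin U_w$. Moreover $U_w\subseteq U_v$. Indeed, suppose that $x\in U_w-w$ is reached by $\mu^+$ edge-disjoint paths in $D_0-v$. All but at most $\mu$ of them pass through $w$, which contradicts $w\in U_v$.

Consequently, if $w\in U_v-v$, then $w$ lies in strictly more of the sets $U_u$ than $v$ does. Well-order $W$ so that this finite number never decreases. Then $v$ precedes all other vertices of $W\cap U_v$.

Apply Lemma~\ref{lem:round} with $\theta=\mu$. Afterwards, for each $v\in W$, any set of at most $\mu$ of its ingoing edges is linkable from $V\setminus U_v$ by trails all of whose edges have heads in $U_v$.

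Now pass through $W$ a second time, in the same order. At the turn of $v$ we shall fix only edges with heads in $U_v$, and at most $\mu$ for any one head. So every vertex of $W$ has at most $\mu$ fixed ingoing edges throughout.

When $v$ is reached, no edge with head in $U_v$ has yet been deleted in this pass. Hence the fixed edges entering $v$ are linkable from $V\setminus U_v$. By Lemma~\ref{lem:AB}, some $Y\subseteq U_v$ drains into $v$ and has its entering edges linkable from $V\setminus U_v$. By Corollary~\ref{cor:cover}, we may choose the drain so that its last edges include the fixed edges entering $v$. Extend it backwards to a linkage $\Qcal_v$ from $V\setminus U_v$ into $v$ with all inner vertices in $U_v$. Make the move along the drain, and fix $E(\Qcal_v)\setminus\Ter(\Qcal_v)$.

To check the promised bound, let $x\in U_v-v$, and let $C$ be a set of at most $\mu$ edges separating $x$ from $r$ in $D_0-v$. Every vertex outside $U_v$ is reachable from $r$ in $(D_0-v)\setminus C$. So every trail of $\Qcal_v$ through $x$ meets $C$, and at most $\mu$ edges of $\Qcal_v$ have head $x$.

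At the end of the pass, $\Qcal_v$ witnesses that $v$ is $\mu^+$-ready.
\end{proof}

\begin{mainthm}\label{thm:main}
Let $D$ be a rooted digraph in which every local edge-connectivity from the root is less than $\aleph_\omega$. Then every flame $F_0\subseteq D$ with finite in-degrees extends to a large flame. In particular, $D$ contains a large flame.
\end{mainthm}

\begin{proof}
Starting from $(D_0,F_0)$, apply Lemmas~\ref{lem:finish} and~\ref{lem:prepare} for $n=0,1,2,\ldots$ in turn. A vertex of level $n$ loses ingoing edges at most $2n+2$ times, so the limit $(L,F)$ is a state. Thus $L$ contains $F_0$ and is large, and every vertex other than $r$ is finished.

Let $v$ have level $n$. Then $\In_L(v)$ is the set of last edges of a linkage from $V\setminus V_n$ with at most $\aleph_n$ trails. Each starting vertex $x\ne r$ has $\lambda_L(x)>\aleph_n$. So we can extend the trails backwards to $r$ one after another, each time avoiding the at most $\aleph_n$ edges already used. These include all edges entering $v$, so the extensions avoid $v$. Hence $\In_L(v)$ is linkable, and $L$ is a flame.
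\end{proof}

The proof stops at $\aleph_\omega$ for two reasons. A vertex of that connectivity would make infinitely many moves, so that Lemma~\ref{lem:update}(ii) no longer applies. Also, Theorem~\ref{thm:thin} and Lemma~\ref{lem:round} use the regularity of $\theta$. The first remaining case is the following.

\begin{que}
Does every rooted digraph with $\aleph_\omega$ edges contain a large flame?
\end{que}

\end{document}
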